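\documentclass[reprint,amsmath,amssymb,prl,aps]{revtex4-2}
\newcommand{\C}{{\cal C}}
\newcommand{\F}{{\cal F}}
\newcommand{\Li}{{\cal L}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Squeezing a Microwave Cavity State with the Fewest Possible Magnons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimum number of magnons needed to squeeze a microwave resonator through a number--flux (XZ) coupling, and we propose circuits that approach it. A comb of drive tones with geometrically decreasing amplitudes lets each tone act as a red and a blue sideband drive at once. For strong squeezing, a long comb needs half as many magnons as the ideal two-tone scheme. We prove, without linearizing, that no waveform, magnon nonlinearity, nonclassical magnon drive or magnon-based feedback can improve on this factor. For the device of Xu and Fuchs, who predicted 4.1~dB of squeezing with a 1~mW drive, an impedance-matched four-tone comb gives 4.1~dB with 4.6~nW and 10~dB with 90~nW. Both powers include circuit loss and are within a factor of two of the limit.
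\end{abstract}

\maketitle

Magnets are becoming useful parts of superconducting quantum circuits~\cite{review}. Microstructures of yttrium iron garnet (YIG) now couple strongly to planar resonators~\cite{kurfman}, and magnons have been squeezed below their vacuum noise~\cite{weng}. Magnons have also been proposed as a source of squeezed microwaves~\cite{qian,xu}. In particular, Xu and Fuchs~\cite{xu} showed that the flux of a low-frequency resonator can couple to the magnon number (XZ coupling), just as a mirror couples to the photon number in optomechanics. They predicted 4.1~dB of steady-state squeezing. This takes a 0~dBm drive at a sample held at 10~mK, so drive power and heating are the main obstacles to going further.

Their proposal uses the two-tone scheme of Kronwald, Marquardt and Clerk~\cite{kmc}, which has squeezed both mechanical~\cite{wollman} and microwave~\cite{dassonneville} modes. That scheme has been extended with auxiliary cavities for unresolved sidebands~\cite{zhang}, with optimized drive envelopes~\cite{halaski}, and with parametric pumps or squeezed inputs~\cite{wu}. Massel has bounded the summed variances of linear two-mode schemes, independently of drive strength~\cite{massel}. To our knowledge, the best squeezing available from a given number of lossy quanta has not been determined.

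In this letter we determine it. We first propose a ``comb setup'', a passive circuit that outperforms even a lossless, perfectly matched two-tone drive. We then prove a lower bound on the magnon number that holds for arbitrary control of the magnet. The comb approaches this bound for strong squeezing, and a ``feedback setup'' approaches it at every level of squeezing. We also show how to cancel the effect of the magnon Kerr term. The results apply equally to other systems with a radiation-pressure coupling.

The Hamiltonian of the resonator mode $a$ and the Kittel mode $b$ is~\cite{xu}
\begin{equation}
{\cal H}/\hbar=\omega_r a^\dagger a+\omega_m b^\dagger b-g\,b^\dagger b\,(a+a^\dagger).
\label{H}
\end{equation}
The resonator decays at rate $\gamma$ into a bath with occupation $n_r^{th}$. The magnons decay at the \emph{internal} rate $\kappa$ into a bath with occupation $n_m^{th}$. We write $V_0=2n_r^{th}+1$ and $V_m=2n_m^{th}+1$. In the frame rotating at $\omega_r$ we set $a=(X+iY)/\sqrt2$ and $V=2\av{\Delta X^2}$, so that squeezing means $V<1$. The resource is the time-averaged magnon number $\bar n$, or equivalently the power $P_{abs}=\hbar\omega_m\kappa\bar n$ lost in the magnet. We measure it by the cooperativity
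\begin{equation}
\C=\frac{4g^2\bar n}{\kappa\gamma}=\frac{P_{abs}}{P_0},\qquad
P_0=\frac{\hbar\omega_m\kappa^2\gamma}{4g^2}.
\label{C}
\end{equation}

In the comb setup, the magnon driving line of Ref.~\cite{xu} is replaced by $2M$ coupled superconducting resonators, with $M$ odd. Together with the magnet they form $2M+1$ normal modes, spaced by $\omega_r$ and centered on $\omega_m$. Two kinds of mode alternate. There are $M+1$ pump modes $p_k$ at $\nu_k=\omega_m+(2k-M)\omega_r$ and $M$ sideband modes $s_k$ at $\nu_k+\omega_r$, with
\begin{equation}
b=\sqrt{f_p}\sum_{k=0}^{M}p_k+\sqrt{f_s}\sum_{k=0}^{M-1}s_k .
\label{modes}
\end{equation}
One feedline is critically coupled to every pump mode and decoupled from every sideband mode. The Supplementary Information (SI) constructs such a network for any positive weights with $(M+1)f_p+Mf_s=1$.

If the added resonators have internal loss $\kappa_c$, the internal linewidths are $\kappa_j=f_j\kappa+(1-f_j)\kappa_c$ for $j=p,s$. A fraction $\eta_j=f_j\kappa/\kappa_j$ of each is due to the magnet, and an incident power $P$ gives $P_{abs}=\eta_pP$. For $M=1$ the network is a chain of three modes, related to the triply resonant transducer of Ref.~\cite{dobrindt}.

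We drive the pump modes so that $\av b=\sum_k\beta_ke^{-i\nu_kt}$ with real $\beta_k$. After linearizing, the resonant part of the interaction is
\begin{equation}
{\cal H}_{int}/\hbar=-g\sqrt{f_s}\sum_{k=0}^{M-1}s_k^\dagger(\beta_ka+\beta_{k+1}a^\dagger)+\text{h.c.}
\label{Hint}
\end{equation}
A two-tone drive uses only one of the two sidebands of each tone. Here every inner tone is used twice: it is the red drive of the mode above it and the blue drive of the mode below it. All sideband modes cool toward the same squeezed state if the amplitudes are geometric,
\begin{equation}
\beta_k=\beta_0\tau^k,\qquad 0\le\tau<1 .
\label{geo}
\end{equation}
The magnon number then forms a train of pulses, which peak when the resonator flux is proportional to $X$. The comb is thus an autonomous, resolved-sideband counterpart of stroboscopic measurement~\cite{strobo}.

The steady state of Eqs.~(\ref{Hint}) and (\ref{geo}) has (SI)
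\begin{equation}
V=\frac{V_0+\C_e(1-\tau)^2V_m}{1+\C_e(1-\tau^2)},\qquad
\C_e=\frac{\eta_s\xi_M\C}{1+\epsilon}.
\label{V}
\end{equation}
Here $\epsilon=(\gamma/\kappa_s)[1+\eta_s\xi_M\C(1-\tau^2)]$ accounts for the finite sideband linewidth, and
\begin{equation}
\xi_M=\frac{1-\tau^{2M}}{1-\tau^{2M+2}}\ge\frac{M}{M+1}.
\label{xi}
\end{equation}
The case $M=1$ is the two-tone scheme. Since $\xi_M$ increases with $M$ for every $\tau>0$, a longer comb does better in the ideal limit $\kappa_c\to0$, $\gamma/\kappa\to0$. In that limit, optimizing $\tau$ gives the cooperativity needed for a variance $V$:
\begin{equation}
\C=\frac{V_0-V}{V^2}\times
\begin{cases}
V_m+\sqrt{V_m^2+V^2}, & M=1,\\[2pt]
V_m+V, & M\to\infty .
\end{cases}
\label{cost}
\end{equation}
For $V\ll V_m$ the comb halves both the magnon number and the heat load.

No other way of driving the magnet can gain more. Let us add to Eq.~(\ref{H}) and its two baths any control that commutes with displacements of the resonator. This class contains every operation that does not act directly on the resonator. Examples are arbitrary waveforms, Kerr terms, parametric pumping of the magnet, squeezed magnon drives, ancillary cavities or qubits, and measurements on them. It also contains classical currents applied to the resonator, which may depend on the measurement results. The two baths themselves are not monitored. We prove in the SI that, for any such control and any fixed quadrature, the long-time average $\bar V$ of the variance obeys
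\begin{equation}
\frac{4g^2(\bar n+1)}{\kappa\gamma}\ \ge\ V_m\,\frac{V_0-\bar V}{\bar V^2}.
\label{bound}
\end{equation}
The proof keeps the full nonlinear interaction, including its counter-rotating terms, and allows non-Gaussian states. For $\bar n\gg1$ the left side is $\C$. The long comb exceeds the bound only by the factor $1+V/V_m$.

The reason for the bound is that a squeezed state is sensitive to displacements. The controller can create this sensitivity only through the magnon frequency shift, and loss limits how quickly that shift can be resolved. The limit on frequency estimation is known in quantum metrology~\cite{rdd,wan,alushi}, as is the link between nonclassicality and displacement sensitivity~\cite{yadin}. Our step is to combine them with the resonator damping in one closed differential inequality.

The feedback setup removes the remaining factor $1+V/V_m$, at the price of an ideal detector. It uses the same normal modes, with the feedline critically coupled to the magnet itself, and a flat comb, $\tau=1$. The emitted sidebands are measured by homodyne detection and fed back as a resonator current, as in Ref.~\cite{cmj}. In the ideal limit this requires (SI)
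\begin{equation}
\C=\frac{M+1}{M}\,V_m\frac{V_0-V}{V^2}.
\label{fb}
\end{equation}
Thus, for $\bar n\gg1$, Eq.~(\ref{bound}) is tight at every variance and at all bath temperatures. The same methods give the minimum absorbed energy for preparing a squeezed state once. It is $(P_0/\gamma)V_m/V$ to leading order in small $V$, and a passive comb with a ramped ratio $\tau(t)$ attains it.

\begin{table}
\caption{Total incident power needed for a given steady-state squeezing, neglecting Kerr and heating effects. The first two rows are our evaluation of the setups of Ref.~\cite{xu}. The rows labeled by $M$ include circuit loss. The last row is the minimum absorbed power.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $V=0.39$ & $V=0.1$ & $V=0.03$\\
 & (4.1 dB) & (10 dB) & (15.2 dB)\\ \hline
Top waveguide~\cite{xu} & 1.4 mW & 28 mW & 0.34 W\\
45 degree~\cite{xu}, at best & 1.4 $\mu$W & 28 $\mu$W & 0.33 mW\\
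Two tones, $M=1$ & 6.7 nW & 0.13 $\mu$W & 1.6 $\mu$W\\
Two tones, ideal limit & 5.6 nW & 0.11 $\mu$W & 1.3 $\mu$W\\
Four tones, $M=3$ & 4.6 nW & 90 nW & 1.2 $\mu$W\\
Bound, Eq.~(\ref{bound}) & 2.7 nW & 56 nW & 0.66 $\mu$W
\end{tabular}
\end{ruledtabular}
\end{table}

For numerical estimates we keep the parameters of Ref.~\cite{xu}, which give $P_0=0.505$~nW. With $\tau=0$ the $M=1$ network cools the resonator. It supplies 792~Hz of backaction damping with 0.48~nW, compared with 100~$\mu$W for the top waveguide. Table~\ref{tab} lists the results for squeezing. The four-tone comb uses about $3\times10^5$ times less power than the top waveguide setup, and about 300 times less than the 45 degree setup. It reaches 4.1~dB with $2.5\times10^7$ magnons, where the top waveguide needs $6.7\times10^7$.

Most of this power saving comes from resonant impedance matching, which is a standard technique. Matching can at best reach the fourth row of the table. The comb passes that row even with its circuit loss included, and Eq.~(\ref{bound}) leaves less than a further factor of two.

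The Kerr term $K(b^\dagger b)^2$ needs attention at these magnon numbers. Besides shifting the magnon frequency~\cite{xu}, it lets pairs of pump tones drive the sideband modes parametrically, which can mix the two quadratures or cause an instability. Ruddy \emph{et al.} showed that a detuning can protect a two-tone backaction-evading measurement from such a term~\cite{ruddy}. In the SI we extend this idea to the comb. With suitable detunings of the normal modes, the resonant Kerr terms leave Eq.~(\ref{V}) unchanged. For both networks in Table~\ref{tab}, the operating point also remains linearly stable for either sign of $K$, even when $|K|\bar n>\kappa$.

Some limitations remain. Like Ref.~\cite{xu}, we treat a single Kittel mode with Markovian loss and assume noiseless drive sources. At 10~dB and beyond, spin-wave instabilities~\cite{suhl} and nonresonant Kerr terms will probably call for a larger magnet; $P_0$ does not depend on the magnet volume at fixed $g$ and $\kappa$. We have specified the network by its coupling matrix and have not designed a layout. For $M>1$ the overtones of the target resonator must be moved away from odd multiples of $\omega_r$, for example with a lumped element design. Finally, Eq.~(\ref{bound}) does not cover schemes that act on the resonator in another way, such as a direct parametric drive or a resonant linear coupling to the magnet.

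In summary, the least power that a magnet must absorb to hold a resonator at variance $V$ through XZ coupling is $P_0V_m(V_0-V)/V^2$. The two-tone scheme needs at least twice this amount, and a geometric comb closes the gap for strong squeezing. The proposed circuits reduce the predicted drive from milliwatts to nanowatts. With this coupling, larger gains must come from improving $g^2/(\omega_m\kappa^2\gamma)$ or the bath temperatures.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\textbf{Supplementary Information for Squeezing a Microwave Cavity State with the Fewest Possible Magnons}}
\end{center}

\section{1. Device parameters}

All values in Table~\ref{par} are taken from Ref.~\cite{xu}. Our $\omega_r$, $\gamma$, $\kappa$ and $g$ are called $\omega_{r1}$, $\kappa_{r1}$, $\kappa_{m,i}$ and $g_{XZ1}$ there. With these values, $\C=1$ corresponds to $\bar n=3.035\times10^6$ and $P_{abs}=0.505$~nW.

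\begin{table}[h]
\caption{Parameters for the estimates in the main text.}
\label{par}
\begin{tabular}{|c|c|l|}\hline
Parameter & Value & Meaning\\ \hline
$\omega_r/2\pi$ & 500 MHz & Frequency of the target resonator\\
$\omega_m/2\pi$ & 20 GHz & Magnon frequency\\
$\gamma/2\pi$ & 1 kHz & Total linewidth of the target resonator\\
$\kappa/2\pi$ & 2 MHz & Internal magnon linewidth\\
$\kappa_c/2\pi$ & 20 kHz & Internal linewidth of a superconducting mode near 20 GHz\\
$g/2\pi$ & 12.835 Hz & XZ coupling rate\\
$N$ & $3.8\times10^{11}$ & Number of YIG spins\\
$V_0$, $V_m$ & 1.2, 1 & Bath variances at 10 mK\\ \hline
\end{tabular}
\end{table}

\section{2. Normal modes of the drive network}

We start from the desired Hamiltonian
\[
{\cal H}_{net}/\hbar=\sum_{k=0}^M\nu_kp_k^\dagger p_k+\sum_{k=0}^{M-1}(\nu_k+\omega_r)s_k^\dagger s_k .
\]
Define $b$ by Eq.~(\ref{modes}) and let $q=(M+1)^{-1/2}\sum_k(-1)^{k+1}p_k$. Both coefficient vectors have unit length, and they are orthogonal because $M$ is odd. We complete them to a real orthonormal basis and regard the $2M$ basis modes other than $b$ as superconducting resonators. In this basis ${\cal H}_{net}$ is a real symmetric matrix, so it needs only static, reciprocal linear couplings. Its diagonal entry for $b$ is $\omega_m$, because the weights are symmetric about $\omega_m$. The total coupling $J$ between the magnet and the circuit is the norm of the rest of that row:
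\begin{equation}
J^2=f_p\sum_{k=0}^{M}(\nu_k-\omega_m)^2+f_s\sum_{k=0}^{M-1}(\nu_k+\omega_r-\omega_m)^2 .
\label{J}
\end{equation}

A single-ended feedline couples to $q$ at rate $\kappa_e$. When all linewidths are much smaller than $\omega_r$, damping terms that connect different normal modes average out. Each $s_k$ then has linewidth $\kappa_s$ and no external loss, since it has no overlap with $q$. Each $p_k$ has internal linewidth $\kappa_p$ and external linewidth $\kappa_e/(M+1)$. The choice $\kappa_e=(M+1)\kappa_p$ makes every pump tone reflectionless, and a fraction $\eta_p$ of each is absorbed in the magnet. We assume $M\omega_r\ll\omega_m$, count every drive photon as $\hbar\omega_m$, and give the circuit bath the same occupation as the magnon bath.

For $M=1$, the third basis mode is $r=\sqrt{f_s/2}\,(p_0+p_1)-\sqrt{2f_p}\,s_0$. All three modes have frequency $\omega_m$, and their coupling is
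\[
\omega_r\big(\sqrt{2f_p}\,b^\dagger q+\sqrt{f_s}\,q^\dagger r+\text{h.c.}\big).
\]
Let $q$ be the 20~GHz fundamental of a 50~$\Omega$ quarter-wave line crossing the magnet. The coupling formula of Ref.~\cite{xu} gives $J=g\sqrt N\omega_m/2\omega_r=2\pi\times158$~MHz. Hence $f_p=0.05$, $f_s=0.9$, and the $q$--$r$ coupling is $2\pi\times474$~MHz.

For $M=3$ we choose $f_p=0.1$ and $f_s=0.2$. Equation~(\ref{J}) then gives $J=2\pi\times0.95$~GHz. Since $J\propto\sqrt{N/Z}$, this needs a lumped resonator with impedance $Z\approx1~\Omega$, or a larger magnet.

\section{3. Equations of motion of the comb setup}

Write $b=\beta(t)+\delta b$ with $\beta(t)=\sum_k\beta_ke^{-i\nu_kt}$, and assume $g\ll\kappa$ and $\bar n=\sum_k\beta_k^2\gg1$. The force $g|\beta(t)|^2$ contains only even harmonics of $\omega_r$, so it does not drive the resonator resonantly. The resulting mean flux shifts the magnon frequency by about $2g^2\bar n/\omega_r$. This is below $0.01\kappa$ in our examples, and we neglect it.

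The linearized interaction is $-g\,\delta b^\dagger\beta(t)(ae^{-i\omega_rt}+a^\dagger e^{i\omega_rt})+\text{h.c.}$, where
\[
\beta(t)(ae^{-i\omega_rt}+a^\dagger e^{i\omega_rt})=\sum_{k=0}^{M-1}(\beta_ka+\beta_{k+1}a^\dagger)e^{-i(\nu_k+\omega_r)t}
+\beta_0a^\dagger e^{-i(\nu_0-\omega_r)t}+\beta_Ma\,e^{-i(\nu_M+\omega_r)t}.
\]
The $k$th term of the sum is resonant with $s_k$, which gives Eq.~(\ref{Hint}). The last two terms lie at least $\omega_r$ from every normal mode. They cause transitions at a rate of order $\gamma\C(\kappa/2\omega_r)^2$, which is about $0.01\gamma$ or less for our networks. We drop all nonresonant terms.

For geometric amplitudes, define the collective mode $d=\sum_{k<M}\beta_ks_k/(\sum_{k<M}\beta_k^2)^{1/2}$. Then
\[
{\cal H}_{int}/\hbar=-G\,d^\dagger(a+\tau a^\dagger)+\text{h.c.},\qquad
G^2=g^2f_s\sum_{k<M}\beta_k^2=g^2f_s\xi_M\bar n .
\]
Here $\xi_M=1-\tau^{2M}/\sum_{k=0}^M\tau^{2k}$, which proves Eq.~(\ref{xi}). The $s_k$ have equal linewidths, so $d$ decouples from their other combinations. We have therefore reduced the comb to the two-mode problem of Ref.~\cite{kmc}, with a larger coupling per magnon. With $d=(X_d+iY_d)/\sqrt2$, $u=G(1+\tau)$ and $v=G(1-\tau)$, the Langevin equations are
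\begin{align}
\dot X&=-\tfrac{\gamma}{2}X-vY_d+\sqrt\gamma\,X^{in}, &
\dot Y_d&=-\tfrac{\kappa_s}{2}Y_d+uX+\sqrt{\kappa_s}\,Y_d^{in},\label{sq}\\
\dot Y&=-\tfrac{\gamma}{2}Y+uX_d+\sqrt\gamma\,Y^{in}, &
\dot X_d&=-\tfrac{\kappa_s}{2}X_d-vY+\sqrt{\kappa_s}\,X_d^{in}.\label{asq}
\end{align}
The resonator and sideband inputs have symmetrized spectral densities $V_0/2$ and $V_m/2$. Each pair has a drift matrix with negative trace and determinant $\gamma\kappa_s/4+uv>0$, so it is stable.

Let $U=2\av{Y_d^2}$ and $W=2\av{XY_d}$. The steady state of Eq.~(\ref{sq}) satisfies
\[
\gamma(V_0-V)=2vW,\qquad \kappa_s(U-V_m)=2uW,\qquad (\gamma+\kappa_s)W=2(uV-vU).
\]
The last two relations give $W=2(uV-vV_m)/\kappa'$, with $\kappa'=\kappa_s+\gamma+4uv/\kappa_s=\kappa_s(1+\epsilon)$. Using $4G^2/\gamma\kappa_s=\eta_s\xi_M\C$, the first relation becomes
\begin{equation}
V_0-V=\C_e\left[(1-\tau^2)V-(1-\tau)^2V_m\right],
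\label{bal}
\end{equation}
which is Eq.~(\ref{V}).

In the ideal limit $\C_e=\xi_M\C$. The smallest $\C$ for a given $V$ follows by maximizing $\xi_M$ times the bracket. For $M=1$ we have $\xi_1=1/(1+\tau^2)$. Setting $\tau=\tan(\vartheta/2)$ turns the product into $V\cos\vartheta+V_m\sin\vartheta-V_m$, whose maximum is $\sqrt{V_m^2+V^2}-V_m$. For $M\to\infty$ we have $\xi_M\to1$, and the bracket has its maximum $V^2/(V_m+V)$ at $\tau=V_m/(V_m+V)$. These two results are Eq.~(\ref{cost}).

\section{4. Lower bound on the magnon number}

Let $\rho$ be the joint state of the resonator, the magnet and all ancillas, including measurement records. Write $\hat n=b^\dagger b$, $n(t)=\av{\hat n}$ and ${\cal D}[c]\rho=c\rho c^\dagger-\{c^\dagger c,\rho\}/2$. In the frame rotating at $\omega_r$, the full master equation is
\begin{align*}
\dot\rho=\Li\rho={}&i\sqrt2g\,[\hat n(X\cos\omega_rt+Y\sin\omega_rt),\rho]+\gamma(n_r^{th}+1){\cal D}[a]\rho+\gamma n_r^{th}{\cal D}[a^\dagger]\rho\\
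&+\kappa(n_m^{th}+1){\cal D}[b]\rho+\kappa n_m^{th}{\cal D}[b^\dagger]\rho+\Li_c(t)\rho .
\end{align*}
The control $\Li_c(t)$ is any Lindblad generator that commutes with resonator displacements. It includes the free magnon Hamiltonian. Choosing a different quadrature as $X$ only shifts the phase of $\omega_rt$. As usual for oscillator master equations, we assume that the expectation values below are finite and differentiable in time.

\emph{Step 1: squeezing requires Fisher information.} Let $\rho_\theta=e^{-i\theta Y}\rho\,e^{i\theta Y}$ and $\rho'=\partial_\theta\rho_\theta|_{0}=-i[Y,\rho]$. The quantum Fisher information for $\theta$ is
\begin{equation}
F=\max_{O=O^\dagger}\left[2\,\tr(\rho'O)-\tr(\rho O^2)\right].
\label{QFI}
\end{equation}
The maximum is attained at the operator $\Lambda$ with $\rho'=\{\Lambda,\rho\}/2$, so $F=\av{\Lambda^2}=\av{i[Y,\Lambda]}$. The trial operator $O=(2/V)(X-\av X)$ gives
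\begin{equation}
\F\equiv F/2\ge1/V .
\label{CR}
\end{equation}

\emph{Step 2: evolution of $F$.} The state $\rho_\theta$ obeys the same master equation with $a\to a-\theta/\sqrt2$. This substitution leaves $\Li_c$ unchanged. Using ${\cal D}[c+\alpha]\rho={\cal D}[c]\rho+\frac12[\alpha^*c-\alpha c^\dagger,\rho]$ for the resonator bath, we find
\[
\dot\rho'=\Li\rho'-i[Q,\rho],\qquad Q=\tfrac{\gamma}{2}Y+\sqrt2g\cos(\omega_rt)\,\hat n .
\]
Because Eq.~(\ref{QFI}) is stationary at $O=\Lambda$,
\[
\dot F=2\,\tr(\dot\rho'\Lambda)-\tr(\dot\rho\Lambda^2)=2\av{i[Q,\Lambda]}-\av{\Li^\dagger(\Lambda^2)-\{\Lambda,\Li^\dagger\Lambda\}} .
\]
For jump operators $c_j$, direct expansion gives $\Li^\dagger(\Lambda^2)-\{\Lambda,\Li^\dagger\Lambda\}=\sum_j[c_j,\Lambda]^\dagger[c_j,\Lambda]$, as in Refs.~\cite{lu,wan}. Every term in this sum is nonnegative, so we may drop those from $\Li_c$. Define $Z_a=[a,\Lambda]$, $Z_b=[b,\Lambda]$ and $z=\av{i[\hat n,\Lambda]}$. Then
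\begin{align}
\dot F\le{}&\gamma F-\gamma\left[(n_r^{th}+1)\av{Z_a^\dagger Z_a}+n_r^{th}\av{Z_aZ_a^\dagger}\right]\nonumber\\
&+2\sqrt2g\cos(\omega_rt)\,z-\kappa\left[(n_m^{th}+1)\av{Z_b^\dagger Z_b}+n_m^{th}\av{Z_bZ_b^\dagger}\right].
\label{Fdot}
\end{align}

\emph{Step 3: resonator loss.} Since $i[Y,\Lambda]=(Z_a+Z_a^\dagger)/\sqrt2$, we have $F=\sqrt2\,\mathrm{Re}\av{Z_a}$. Both $\av{Z_a^\dagger Z_a}$ and $\av{Z_aZ_a^\dagger}$ are at least $|\av{Z_a}|^2\ge F^2/2$. The first line of Eq.~(\ref{Fdot}) is therefore at most $\gamma F-\gamma V_0F^2/2$.

\emph{Step 4: magnon loss.} Writing $\hat n$ as $b^\dagger b$ or as $bb^\dagger-1$ gives
\[
[\hat n,\Lambda]=b^\dagger Z_b-Z_b^\dagger b=Z_bb^\dagger-bZ_b^\dagger .
\]
The Cauchy--Schwarz inequality applied to each form gives $z^2\le4n\av{Z_b^\dagger Z_b}$ and $z^2\le4(n+1)\av{Z_bZ_b^\dagger}$. The second line of Eq.~(\ref{Fdot}) is therefore at most
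\[
2\sqrt2g\cos(\omega_rt)\,z-\frac{\kappa V_mz^2}{4(n+1)}\le\frac{8g^2(n+1)\cos^2\omega_rt}{\kappa V_m}.
\]
Combining the two lines, we obtain
\begin{equation}
\dot\F\le\gamma\F-\gamma V_0\F^2+\frac{4g^2}{\kappa V_m}\,[n(t)+1]\cos^2\omega_rt .
\label{ric}
\end{equation}
Instantaneous operations that commute with displacements cannot increase $F$, by its monotonicity under quantum channels. They may therefore be inserted at any time.

\emph{Step 5: time average.} Integrate Eq.~(\ref{ric}) over $[0,T]$, and let a bar denote the average over this interval. Using $\F(T)\ge0$, $\cos^2\omega_rt\le1$ and $\overline{\F^2}\ge\bar\F^2$, we get
\[
V_0\bar\F^2-\bar\F\le\frac{4g^2(\bar n+1)}{\kappa\gamma V_m}+\frac{\F(0)}{\gamma T}.
\]
Equation~(\ref{CR}) and Jensen's inequality give $\bar\F\ge1/\bar V$. If $\bar V\ge V_0$, Eq.~(\ref{bound}) is trivial. Otherwise $\bar\F\ge1/\bar V>1/V_0$. The left side is increasing in this range, so we may replace $\bar\F$ by $1/\bar V$. Letting $T\to\infty$ proves Eq.~(\ref{bound}).

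The factor $\cos^2\omega_rt$ shows why an optimal drive needs many tones. Equality requires the magnons to be present only when the flux is proportional to $X$.

\section{5. Equations of motion of the feedback setup}

Take $\kappa_c=0$ and couple a single-ended line directly to the magnet at rate $\kappa$. Every normal mode is then critically coupled. For $\tau=1$ we have $v=0$ and $\xi_M=M/(M+1)$, and
\[
\dot Y_d=-f_s\kappa Y_d+2GX+\sqrt{f_s\kappa}\,(Y^{int}+Y^{ext}).
\]
Here $Y^{int}$ is the noise of the magnon bath and $Y^{ext}$ is the noise of the line. A local oscillator with equal tones at the $M$ sideband frequencies measures $I=\sqrt{f_s\kappa}\,Y_d-Y^{ext}$. In the ideal limit $Y_d$ follows adiabatically, so
\[
I=\sqrt\Gamma\,X+Y^{int},\qquad\Gamma=4G^2/f_s\kappa=\gamma\xi_M\C .
\]
We apply a current that adds $-hI$ to $\dot X$. The unconditional steady state then satisfies
\[
\gamma(V_0-V)=2h\sqrt\Gamma\,V-h^2V_m .
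\]
The gain $h=\sqrt\Gamma\,V/V_m$ gives $V_0-V=\xi_M\C V^2/V_m$, which is Eq.~(\ref{fb}). The quadrature $Y$ is heated, but it remains damped at rate $\gamma/2$. The bound is approached by taking the ideal and resolved-sideband limits at fixed $M$, and then $M\to\infty$ with $M\omega_r\ll\omega_m$.

\section{6. Energy cost of a single preparation}

Suppose the resonator starts in its thermal state, uncorrelated with everything else, so that $\F(0)=1/V_0$. The sum of the first two terms on the right of Eq.~(\ref{ric}) is negative whenever $\F>1/V_0$. Any protocol that ends with variance $V$ at time $T$ therefore satisfies
\begin{equation}
\frac{4g^2}{\kappa}\int_0^T(n+1)\,dt\ge V_m\Big(\frac1V-\frac1{V_0}\Big).
\label{energy}
\end{equation}
For $n\gg1$, the left side is the absorbed energy in units of $P_0/\gamma=80$~fJ.

Now consider an ideal comb whose amplitudes vary slowly compared with the network linewidths. Eliminating the sideband modes gives
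\[
\dot V=\gamma(V_0-V)-\frac{4g^2\xi_M\bar n(t)}{\kappa}\left[(1-\tau^2)V-(1-\tau)^2V_m\right],
\]
where $\bar n(t)$ is averaged over one resonator period. Choose $\tau(t)=V_m/[V_m+V(t)]$, so that the bracket equals $V^2/(V_m+V)$. If $\gamma TV_0$ is much smaller than the final variance, the first term is negligible and
\[
\frac{4g^2}{\kappa}\int_0^T\xi_M\bar n\,dt=V_m\Big(\frac1V-\frac1{V_0}\Big)+\ln\frac{V_0}{V}.
\]
For large $M$ this exceeds Eq.~(\ref{energy}) only by the logarithm. Ramps that cool first and squeeze later were found numerically for two tones in Ref.~\cite{halaski}.

\section{7. Cancellation of the Kerr nonlinearity}

We add $K(b^\dagger b)^2$ and keep its resonant terms, which requires $|K|\bar n\ll\omega_r$. We take $K>0$ and $\tau>0$. For $K<0$ all the quadratic forms below change sign together, and the conclusions are the same. Terms that connect pump and sideband fluctuations oscillate at odd multiples of $\omega_r$, so the two families can be treated separately.

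\emph{Sideband modes.} The quadratic part of the Kerr term is $K[4|\beta|^2\delta b^\dagger\delta b+(\beta^2\delta b^{\dagger2}+\text{h.c.})]$. We detune $s_k$ by $\Delta_k$ and write $s_k=(x_k+iy_k)/\sqrt2$. The added Hamiltonian is then $(x^TAx+y^TBy)/2$, where
\begin{gather*}
A=\mathrm{diag}(\Delta)+R+S,\qquad B=\mathrm{diag}(\Delta)+R-S,\\
R_{kl}=4Kf_s\sum_j\beta_j\beta_{j+k-l},\qquad S_{kl}=2Kf_s\sum_j\beta_j\beta_{k+l+1-j}.
\end{gather*}
Here $0\le k,l<M$, and $\beta_j=0$ outside $0\le j\le M$. We choose
\begin{equation}
\Delta_k=-\frac1{\beta_k}\sum_{l<M}(R+S)_{kl}\beta_l .
\end{equation}
Then $A$ annihilates the vector $(\beta_0,\dots,\beta_{M-1})$, so $Y_d$ commutes with the added Hamiltonian. Equation~(\ref{sq}) is unchanged, and so is $V$.

To check stability, note that $R$ and $S$ are symmetric with nonnegative entries. For real vectors $x$ and $y$,
\[
x^TAx=-\frac12\sum_{k,l}(R+S)_{kl}\beta_k\beta_l\Big(\frac{x_k}{\beta_k}-\frac{x_l}{\beta_l}\Big)^2\le0,\qquad y^TBy\le|y|^TA|y|\le0,
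\]
where $|y|$ is taken entrywise. The drift matrix is block triangular. The pair $(X,Y_d)$ evolves on its own and drives the $M-1$ modes orthogonal to $d$, and both groups drive $(Y,X_d)$. The first and last blocks are those of Eqs.~(\ref{sq}) and (\ref{asq}). The middle block has eigenvalues $-\kappa_s/2\pm i\sqrt\lambda$, where $\lambda$ is an eigenvalue of the product of $A$ and $B$, each restricted to these modes. A product of two negative semidefinite matrices has $\lambda\ge0$. The sideband sector is therefore stable for every $M$.

\emph{Pump modes.} For amplitudes $\alpha_k=\av{p_k}=\sqrt{I_k}e^{i\phi_k}$, the resonant Kerr energy is $Kf_p^2E$, with
\[
E=\sum_j\Big|\sum_{k+l=j}\alpha_k\alpha_l\Big|^2 .
\]
We detune $p_k$ by $-Kf_p^2\,\partial E/\partial I_k$, evaluated on the comb. The comb is then a stationary point of the pump Hamiltonian. The same drives sustain it as for $K=0$, again without reflection.

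Small deviations follow a Hamiltonian flow with uniform damping. Since $E$ is even in $\phi$, its Hessian splits into blocks $E_{II}$ and $E_{\phi\phi}$. Aligned phases maximize $E$, so $E_{\phi\phi}\le0$. Also, $E$ is invariant under $\phi_k\to\phi_k+c_1+c_2k$. The range of $E_{\phi\phi}$ therefore lies in the subspace
\[
\Sigma=\Big\{\delta:\ \sum_k\delta_k=\sum_kk\delta_k=0\Big\}.
\]
Up to a positive factor, the squared frequencies of the flow are the eigenvalues of $-(-E_{\phi\phi})^{1/2}E_{II}(-E_{\phi\phi})^{1/2}$. Hence the comb is linearly stable if $E_{II}\le0$ on $\Sigma$. For $M=1$ this holds because $\Sigma=\{0\}$.

For $M=3$ and real amplitudes, Lagrange's identity gives
\[
E=\sum_{k,l}(4-|k+l-3|)I_kI_l-2(\alpha_0\alpha_2-\alpha_1^2)^2-4(\alpha_0\alpha_3-\alpha_1\alpha_2)^2-2(\alpha_1\alpha_3-\alpha_2^2)^2 .
\]
The three squares vanish on a geometric sequence, a property familiar from the cubic Szeg\H{o} equation~\cite{szego}. Rescale so that $I_k=w^k+\delta_k$ with $w=\tau^2$. On $\Sigma$ we have $\delta_0=\delta_2+2\delta_3$ and $\delta_1=-2\delta_2-3\delta_3$. Dropping the first and third squares, we bound the second-order part of $E$ by
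\[
6\delta_3^2-2\delta_2^2-(\mu_2\delta_2+\mu_3\delta_3)^2,\qquad
\mu_2=\frac{w^2+2w-1}{w^{1/2}},\quad\mu_3=\frac{2w^3+3w^2+1}{w^{3/2}} .
\]
This form is negative definite if $\mu_3^2-3\mu_2^2-6>0$. That holds for every $w>0$, because
\[
w^3(\mu_3^2-3\mu_2^2-6)=w^6+3w^4+10w^3+3w^2+1 .
\]
We have not proved stability of the pump modes against a strong Kerr term for $M>3$.

\section{8. Drive power of each setup}

For given $V$ and $\tau$, Eq.~(\ref{bal}) fixes $\C_e$. Inverting its definition gives
\[
\C=\frac{\C_e}{\eta_s\xi_M}\,\frac{1+\gamma/\kappa_s}{1-(\gamma/\kappa_s)(1-\tau^2)\C_e},\qquad P=\frac{\C P_0}{\eta_p}.
\]
We use $\tau=\sqrt{1+V^2}-V$ for two tones and $\tau=1/(1+V)$ for four tones. The inputs and results are listed in Table~\ref{calc}.

The top waveguide setup is the two-tone case with a bare magnon mode and an extra loss $\kappa_{ext}=\kappa$. The magnon number formula of Ref.~\cite{xu} gives $\eta_p=\kappa\kappa_{ext}/2\omega_r^2$ at a detuning $\omega_r$. Of the 1.4~mW needed for $V=0.39$, 0.95~mW is in the red tone, consistent with the 0~dBm quoted there.

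\begin{table}[h]
\caption{Values used for Table~\ref{tab}.}
\label{calc}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Setup & $\eta_p$ & $\eta_s$ & $\kappa_s/2\pi$ & $\C$ ($V=0.39$) & $\C$ ($V=0.1$) & $\C$ ($V=0.03$)\\ \hline
Top waveguide & $8\times10^{-6}$ & 0.5 & 4 MHz & 22.1 & 444 & 5310\\
$M=1$ & 0.840 & 0.999 & 1.802 MHz & 11.1 & 224 & 2720\\
Ideal two-tone & 1 & 1 & --- & 11.0 & 221 & 2600\\
$M=3$ & 0.917 & 0.962 & 416 kHz & 8.39 & 163 & 2220\\
Bound & --- & --- & --- & 5.33 & 110 & 1300\\ \hline
\end{tabular}
\end{table}

Reference~\cite{xu} gives no squeezing figure for its 45 degree setup, so we estimate a best case. Its pump modes have magnon weight $f\approx(41.5/500)^2$ and are side-coupled to the feedline with $\kappa_{ext}/2\pi\approx2$~MHz. Even on resonance, the magnet absorbs at most a fraction $2f\kappa/\kappa_{ext}\approx0.014$ of the incident power. In that setup $g^2$ is halved and $\gamma/2\pi=1.75$~kHz, which makes $P_0$ 3.5 times larger. Its row in Table~\ref{tab} is the ideal two-tone row multiplied by $3.5/0.014$.

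\end{document}
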